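\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Real}{\operatorname{Re}}

\title[A one-pass proof of weighted-history transfer]{A One-Pass Proof of Two-Sided Weighted-History Transfer for Systems with Infinite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bomisso's two-sided transfer principle for second-order systems with infinite memory. We show that the energy of every trajectory satisfies $cH_{\xi_0}(t)\le E(t)\le C(E(0)m(t)+H_{\xi_0}(t))$, where $m$ is the memory density and $H_{\xi_0}$ is the energy of the translated initial history. The proof cuts the memory at one fixed age and absorbs the older part by an elementary convolution inequality. It needs no bootstrap, recursion lemma or resolvent approximation. The comparison between the semigroup and the weighted right translation follows for every weight, without the moment, tail and integrability conditions of the original theorem. A separate lemma also removes the logarithmic-derivative bound on $m$, so that flat zones are allowed.
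\end{abstract}

\maketitle

\section{Introduction}

A viscoelastic body carries the trace of deformations that it underwent long ago. In the history variables of Dafermos \cite{Dafermos}, these deformations are translated toward larger ages, where the memory density $m$ gives them less and less weight. Meanwhile the history drives the motion, and the motion writes new history. One would like to know whether this feedback affects the rate of decay: \emph{can the coupled system retain much more energy than its translated past?}

Many upper bounds are known for such equations. Alabau-Boussouira, Cannarsa and Sforza \cite{ACS} obtained them from multipliers and integral inequalities. Jin, Liang and Xiao \cite{JLX} and Conti and Pata \cite{CP} worked without differential inequalities on the kernel, and Guesmia \cite{Guesmia} allowed unbounded histories. In the other direction, Conti, Dell'Oro and Pata \cite{CDP} used the history translation to bound the semigroup from below. For scalar Volterra equations, Appleby \cite{Appleby} determined exact rates in terms of a regularly varying kernel and history.

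The closest work is that of Bomisso \cite{Bomisso}. It compares the semigroup $T(t)$, acting from a weighted space $\mathscr X_w$ into the energy space $\mathscr X$, with the function
\begin{equation}\label{eq:rho}
 \rho_w(t)=\operatorname*{ess\,sup}_{r\ge0}\frac{m(r+t)}{m(r)w(r)} .
\end{equation}
Let $\kappa(t)=\int_t^\infty m$. Under Assumptions~\ref{ass:H} and~\ref{ass:K} below, and for admissible $w$, its main result \cite[Theorem~2.20 and Corollary~2.21]{Bomisso} bounds the energy by a multiple of $\kappa+\rho_w$, and gives
\begin{equation}\label{eq:law}
 c\,\rho_w(t)\le\|T(t)\|^2_{\mathcal L(\mathscr X_w,\mathscr X)}\le C\rho_w(t),\quad\text{for all }t\ge0,
\end{equation}
in two cases. In the first, $\rho_w$ is integrable, $m$ has a finite first moment and $\kappa(t)\le K_m(1+t)m(t)$. In the second, $\kappa\le C_\kappa\rho_w$. The proof of the upper bound rests on seven lemmas. It cuts the memory at an age proportional to time and solves a dyadic recursion. It then repeats the argument with the decay gained in the first pass, and reaches nonsmooth data through an estimate on the histories of resolvent approximations. We know of no other proof. The sequel \cite{Bomisso2} treats a different state space, for completely monotone memory, by Wiener inversion.

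Our main result, Theorem~\ref{thm:main}, is an estimate for a single trajectory in which no weight appears:
\begin{equation}\label{eq:intro}
 E(t)\le C_*F(t)\quad\text{with}\quad F(t)=E(0)m(t)+H_{\xi_0}(t).
\end{equation}
Here $H_{\xi_0}$ is the energy of the translated initial history. Corollary~\ref{cor:transfer} deduces \eqref{eq:law} for every weight, with no distinction of cases.

The method is to compare $E$ with $F$ directly. We cut the memory at a fixed age $y$. Ages below $y$ are controlled by the dissipation. The part of the history written before time $y$ is controlled by $F$. What remains is essentially a convolution of $m$ with $E$ in which both arguments exceed $y$. Since $F$ is a superposition of translates of $m$, this term is at most a constant times $\kappa(y)F\sup(E/F)$, and it is absorbed when $y$ is large. This replaces both passes and the recursion. Moreover, both sides of \eqref{eq:intro} are continuous in the initial state, so nonsmooth data require no further estimate.

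The framework, the lower bound, the splitting of the memory along characteristics and the integration of the multiplier over $[t,2t]$ come from \cite{Bomisso}. The smallness of the middle part of a convolution is a standard device in the theory of subexponential functions; see Chover, Ney and Wainger \cite{CNW} and Appleby and Reynolds \cite{AR}. Absorbing a part of the kernel that has small mass is also familiar in viscoelasticity; see Pata \cite{Pata} and \cite{JLX}. Our contribution is to combine these ideas with the comparison function $F$. No result of these papers is used in Section~\ref{sec:framework}.

Section~\ref{sec:framework} sets up the system and proves the transfer principle in Section~\ref{sec:transfer}. Section~\ref{sec:flat}, which is not needed for that proof, extends it to kernels with flat zones, a case left open in \cite[Remark~2.23]{Bomisso}. Section~\ref{sec:applications} gives two applications, and Section~\ref{sec:conclusion} concludes.

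\section{Abstract framework and the transfer principle}\label{sec:framework}

\subsection{Spaces, forms and the semigroup}

The setting is that of \cite{Bomisso}. Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of complex Hilbert spaces. Let $a$ and $d$ be continuous sesquilinear forms on $V$, with $a$ Hermitian and coercive and $\Real d(v,v)\ge0$. Their form operators are $A_a,\mathcal D_d:V\to V'$. Fix a Hilbert space $Y\ne\{0\}$, an operator $\ell\in\mathcal L(V,Y)$ and $\gamma>0$. Throughout, $m$ is positive, nonincreasing, integrable and locally absolutely continuous on $\R_+=[0,\infty)$. We put
\[
 \kappa(y)=\int_y^\infty m(s)\,ds,\qquad
 \mathcal M_m=L^2(\R_+,m\,ds;Y)\quad\text{and}\quad
 Jz=\int_0^\infty m(s)z(s)\,ds .
\]
Since $m$ is nonincreasing, right translation with extension by zero is a contraction semigroup $R(t)$ on $\mathcal M_m$. Its generator is $\mathcal G=-\partial_s$, with the boundary condition $z(0)=0$. Elements of $Y$ are identified with constant histories.

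The energy space is $\mathscr X=V\times H\times\mathcal M_m$, with $\|(u,v,z)\|_{\mathscr X}^2=a(u,u)+\|v\|_H^2+\gamma\|z\|_{\mathcal M_m}^2$. The system is $U'=\mathscr A_mU$, where
\[
 \mathscr A_m(u,v,z)=\bigl(v,\,-A_au-\mathcal D_dv-\gamma\ell^*Jz,\ \ell v+\mathcal Gz\bigr).
\]
The domain consists of the states with $v\in V$ and $z\in D(\mathcal G)$ for which the second component lies in $H$.

We recall why $\mathscr A_m$ is a generator. It is dissipative, because $\Real\langle\mathscr A_mU,U\rangle_{\mathscr X}=-\Real d(v,v)+\gamma\Real(\mathcal Gz,z)_{\mathcal M_m}\le0$. To solve $(I-\mathscr A_m)U=(f_1,f_2,f_3)$, substitute $v=u-f_1$ and $z=(1-e^{-s})\ell v+(I-\mathcal G)^{-1}f_3$. The remaining equation for $u$ has the coercive form
\[
 (u,\psi)_H+a(u,\psi)+d(u,\psi)+\gamma(\ell u,\ell\psi)_Y\int_0^\infty m(s)(1-e^{-s})\,ds,
\]
so the Lax--Milgram lemma solves it. A dissipative operator $A$ on a Hilbert space with $I-A$ onto is densely defined and generates a contraction $C_0$-semigroup \cite[Section~1.4]{Pazy}. We denote the semigroup of $\mathscr A_m$ by $T(t)$.

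\subsection{Hypotheses on the system and the kernel}

For a trajectory $T(t)U_0=(u(t),v(t),z(t))$, let $\varphi(t)=\ell u(t)$ and
\[
 E_0=\tfrac12\bigl[a(u,u)+\|v\|_H^2\bigr],\qquad M=\|z\|_{\mathcal M_m}^2,\qquad E=E_0+\tfrac\gamma2M,
 \qquad D=\int_0^\infty[-m'(s)]\|z(\cdot,s)\|_Y^2\,ds .
\]
The energy $E(t)=\frac12\|T(t)U_0\|^2_{\mathscr X}$ is nonincreasing. The trajectory is called classical if $U_0\in D(\mathscr A_m)$.

\begin{assumption}[Dissipation, multiplier and observation]\label{ass:H}
There are positive constants $c_D$, $C_D$, $C_M$, $C_\Psi$, $C_\varphi$ such that every classical trajectory admits a function $D_0\ge0$ and a differentiable real function $\Psi$ with
\begin{gather}
 E'\le-D_0-c_DD,\tag{H1}\\
 \Psi'\le-E_0+C_DD_0+C_MM\quad\text{and}\quad|\Psi|\le C_\Psi E,\tag{H2}\\
 \|\varphi\|_Y^2\le C_\varphi E_0.\tag{H3}
\end{gather}
\end{assumption}

\begin{assumption}[Kernel]\label{ass:K}
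There are $a_*>0$, $\lambda\ge0$ and $C_m\ge1$ such that
\begin{gather}
 -m'(s)\ge a_*m(s)/(1+s),\quad\text{for almost every }s\ge0,\tag{K1}\\
 m(s)\le C_m(t/s)^\lambda m(t),\quad\text{for all }1\le s\le t.\tag{K2}
\end{gather}
\end{assumption}

We use (K2) only through the doubling property
\begin{equation}\label{eq:doubling}
 m(s)\le\Lambda m(2s),\quad\text{for all }s\ge0,\quad\text{with}\quad\Lambda=\max\{2^\lambda C_m,\,m(0)/m(2)\}\ge1 .
\end{equation}
Applied to the larger of two numbers $s,r\ge0$, it gives $m(\max\{s,r\})\le\Lambda m(s+r)$. Hence
\begin{equation}\label{eq:product}
 m(s)m(r)\le\Lambda\,m(\min\{s,r\})\,m(s+r),\quad\text{for all }s,r\ge0 .
\end{equation}

\subsection{The inherited history and the comparison function}

For $U_0=(u_0,v_0,z_0)$, the centered history is $\xi_0=z_0-\ell u_0$. Along a classical trajectory, $z'=\mathcal Gz+\varphi'$, and variation of constants gives
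\begin{equation}\label{eq:char}
 z(t,s)=\begin{cases}\varphi(t)-\varphi(t-s),&s\le t,\\ \varphi(t)+\xi_0(s-t),&s>t.\end{cases}
\end{equation}
The inherited energy and the comparison function are
\[
 H_{\xi_0}(t)=\|R(t)\xi_0\|^2_{\mathcal M_m}=\int_0^\infty m(t+x)\|\xi_0(x)\|_Y^2\,dx
 \quad\text{and}\quad F(t)=E(0)m(t)+H_{\xi_0}(t).
\]

\begin{lemma}[Doubling and convolution]\label{lem:F}
Under (K2), the function $F$ is nonincreasing and $F(t)\le\Lambda F(2t)$. Moreover,
\begin{equation}\label{eq:conv}
 \int_y^{t-y}m(s)F(t-s)\,ds\le2\Lambda\kappa(y)F(t),\quad\text{for all }t\ge2y>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $F(t)=\int m(t+x)\,d\nu(x)$ with $d\nu=E(0)\delta_0+\|\xi_0(x)\|_Y^2\,dx$. It therefore suffices to treat $F(t)=m(t+x)$ with $x\ge0$. This function is nonincreasing, and $m(t+x)\le\Lambda m(2t+2x)\le\Lambda m(2t+x)$. By \eqref{eq:product},
\[
 m(s)\,m(t-s+x)\le\Lambda\bigl[m(s)+m(t-s)\bigr]m(t+x).
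\]
Each term in the bracket has integral at most $\kappa(y)$ over $y\le s\le t-y$.
\end{proof}

\subsection{The two-sided transfer}\label{sec:transfer}

\begin{theorem}[Energy and inherited energy]\label{thm:main}
Under Assumptions~\ref{ass:H} and~\ref{ass:K}, there are $c_*,C_*>0$ such that every $U_0\in\mathscr X$ satisfies
\begin{equation}\label{eq:main}
 c_*H_{\xi_0}(t)\le E(t)\le C_*\bigl(E(0)m(t)+H_{\xi_0}(t)\bigr),\quad\text{for all }t\ge0 .
\end{equation}
The constants depend only on $m$, $\gamma$ and the constants in (H1)--(H3).
\end{theorem}

\begin{proof}
For fixed $t$, all terms of \eqref{eq:main} are continuous functions of $U_0\in\mathscr X$. We may thus assume that $U_0\in D(\mathscr A_m)$ and $U_0\ne0$. The second line of \eqref{eq:char} and (H3) give
\[
 H_{\xi_0}(t)\le2M(t)+2\kappa(0)\|\varphi(t)\|_Y^2\le\bigl(4/\gamma+2\kappa(0)C_\varphi\bigr)E(t),
\]
which is the lower bound. For the upper bound, fix a horizon $t_*>0$ and an age $y>0$, and put
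\[
 Q=\sup_{0\le t\le t_*}\frac{E(t)}{F(t)}\quad\text{and}\quad M_y(t)=\int_y^\infty m(s)\|z(t,s)\|_Y^2\,ds .
\]
Since $E(t)/F(t)\le1/m(t)$, the number $Q$ is finite. We bound it independently of $t_*$ and $U_0$.

\emph{Recent ages.} By (H1) and (H2), we have $E\le-\Psi'-C_DE'+C_1M$ with $C_1=C_M+\gamma/2$. By (K1) and (H1), we have $M-M_y\le(1+y)D/a_*\le-(1+y)E'/(a_*c_D)$. We integrate over $[t,2t]$ and use the monotonicity of $E$. This gives
\begin{equation}\label{eq:recent}
 tE(2t)\le B_yE(t)+C_1\int_t^{2t}M_y(\tau)\,d\tau\quad\text{with}\quad B_y=2C_\Psi+C_D+\frac{C_1(1+y)}{a_*c_D}.
\end{equation}

\emph{Old ages.} Let $2y\le\tau\le t_*$. By \eqref{eq:char} and (H3),
\[
 M_y(\tau)\le2C_\varphi\kappa(y)E(\tau)+2C_\varphi\int_y^\tau m(s)E(\tau-s)\,ds+2H_{\xi_0}(\tau).
\]
By \eqref{eq:conv}, the part $s\le\tau-y$ of the integral is at most $2\Lambda\kappa(y)QF(\tau)$. The remaining part is at most $y\,m(\tau/2)E(0)\le\Lambda yF(\tau)$. Hence
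\begin{equation}\label{eq:old}
 M_y(\tau)\le\bigl(6\Lambda C_\varphi\kappa(y)Q+2\Lambda C_\varphi y+2\bigr)F(\tau).
\end{equation}

\emph{Absorption.} Let $2y\le t\le t_*/2$. We insert \eqref{eq:old} and $E(t)\le QF(t)$ into \eqref{eq:recent}. Since $F(\tau)\le F(t)\le\Lambda F(2t)$ for $\tau\ge t$, we obtain
\[
 \frac{E(2t)}{F(2t)}\le\Bigl(\frac{\Lambda B_y}{t}+6\Lambda^2C_1C_\varphi\kappa(y)\Bigr)Q+C_2
 \quad\text{with}\quad C_2=2\Lambda C_1(\Lambda C_\varphi y+1).
\]
Choose $y$ so large that $6\Lambda^2C_1C_\varphi\kappa(y)\le\frac14$, and put $t_0=\max\{2y,4\Lambda B_y\}$. Then $E/F\le Q/2+C_2$ on $[2t_0,t_*]$, while $E/F\le1/m(2t_0)$ on $[0,2t_0]$. As $Q$ is finite, it follows that $Q\le C_*:=\max\{2C_2,1/m(2t_0)\}$.
\end{proof}

A weight is any measurable function $w:\R_+\to[1,\infty)$. Let $\mathcal M_w=L^2(\R_+,mw\,ds;Y)$, and let $\mathscr X_w$ be the space of $U_0\in\mathscr X$ with $\xi_0\in\mathcal M_w$. Its norm is given by $\|U_0\|^2_{\mathscr X_w}=\|U_0\|^2_{\mathscr X}+\|\xi_0\|^2_{\mathcal M_w}$.

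\begin{corollary}[Weighted-history transfer]\label{cor:transfer}
Under Assumptions~\ref{ass:H} and~\ref{ass:K}, for every weight $w$ there is $C>0$ such that
\begin{equation}\label{eq:weighted}
 E(t)\le C\bigl(E(0)+\|\xi_0\|^2_{\mathcal M_w}\bigr)\rho_w(t),\quad\text{for all }U_0\in\mathscr X_w\text{ and }t\ge0 .
\end{equation}
Moreover, the two-sided law \eqref{eq:law} holds.
\end{corollary}

\begin{proof}
For every $\xi\in\mathcal M_w$,
\[
 H_\xi(t)=\int_0^\infty\frac{m(r+t)}{m(r)w(r)}\,\|\xi(r)\|_Y^2\,m(r)w(r)\,dr\le\rho_w(t)\|\xi\|^2_{\mathcal M_w}.
\]
The constant $\rho_w(t)$ is optimal, as one sees by concentrating $\xi$ where the quotient is close to its essential supremum. Next, \eqref{eq:product} gives
\begin{equation}\label{eq:shift}
 m(t)m(r)\le\Lambda m(0)\,m(r+t),\quad\text{for all }r,t\ge0 .
\end{equation}
Thus $m(t)\le\Lambda m(0)w(r)\rho_w(t)$ for almost every $r$, that is, $m(t)\le\Lambda m(0)(\operatorname{ess\,inf}w)\rho_w(t)$. Theorem~\ref{thm:main} now yields \eqref{eq:weighted}, and with it the upper bound in \eqref{eq:law}.

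For $U_0=(0,0,\xi)$, we have $\|U_0\|^2_{\mathscr X_w}\le(1+\gamma)\|\xi\|^2_{\mathcal M_w}$ and $\|T(t)U_0\|^2_{\mathscr X}\ge2c_*H_\xi(t)$. The supremum over $\xi$ gives the lower bound, with $c=2c_*/(1+\gamma)$.
\end{proof}

\begin{remark}[The original statements]
Corollary~\ref{cor:transfer} contains both estimates of \cite[Theorem~2.20]{Bomisso} and both cases of \cite[Corollary~2.21]{Bomisso}. The prescribed-source theorem \cite[Theorem~2.19]{Bomisso} also follows. Indeed, if $H_{\xi_0}\le K\sigma$ for some function $\sigma\ge0$, then \eqref{eq:main} gives $E\le C_*(E(0)+K)(m+\sigma)$. Here $m$ may be replaced by a multiple of $\kappa$, because integration of \eqref{eq:shift} in $r$ gives $\kappa(0)m(t)\le\Lambda m(0)\kappa(t)$.
\end{remark}

\subsection{Kernels with flat zones}\label{sec:flat}

Hypothesis (K1) served only to control the recent ages. After integration in time, this control holds without it. The argument is a quantitative form of Steinhaus's theorem on difference sets \cite{Steinhaus}.

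\begin{lemma}[Recent ages for a general density]\label{lem:flat}
Assume (H1). For every $y>0$ there is $B'_y>0$ such that every classical trajectory satisfies
\[
 \int_t^\infty\!\int_0^ym(s)\|z(\tau,s)\|_Y^2\,ds\,d\tau\le B'_yE(t/2),\quad\text{for all }t\ge2y .
\]
\end{lemma}

\begin{proof}
Put $g=-m'$ and $\omega(s)=\|\varphi(\cdot+s)-\varphi\|_{L^2(t/2,\infty;Y)}\in[0,\infty]$. Since $z(\tau+s,s)=\varphi(\tau+s)-\varphi(\tau)$, Tonelli's theorem and (H1) give
\[
 \int_0^\infty g(s)\omega(s)^2\,ds\le\int_{t/2}^\infty D(\tau)\,d\tau\le\frac{E(t/2)}{c_D}.
\]
The triangle inequality gives $\omega(r+s)\le\omega(r)+\omega(s)$ and $\omega(s)\le\omega(r+s)+\omega(r)$, for all $r,s\ge0$.

We have $\int_0^\infty g=m(0)$, and translation is continuous in $L^1$. Hence there is $h>0$, depending only on $m$, such that $\int_0^\infty\min\{g(r),g(r+s)\}\,dr\ge m(0)/2$ for $0\le s\le h$. We multiply $\omega(s)^2\le2\omega(r+s)^2+2\omega(r)^2$ by this minimum and integrate in $r$. The result is
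\[
 \omega(s)^2\le\frac{8E(t/2)}{c_Dm(0)},\quad\text{for all }0\le s\le h .
\]
Let $n=\lceil y/h\rceil$ and $0\le s\le y$. Since $t-s\ge t/2$, we have $\int_t^\infty\|z(\tau,s)\|_Y^2\,d\tau\le\omega(s)^2\le n^2\omega(s/n)^2$. Integration against $m(s)\,ds$ proves the claim with $B'_y=8n^2\kappa(0)/(c_Dm(0))$.
\end{proof}

\begin{theorem}[Transfer without (K1)]\label{thm:flat}
Theorem~\ref{thm:main} and Corollary~\ref{cor:transfer} hold under Assumption~\ref{ass:H} and (K2) alone.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, estimate $\int_t^{2t}(M-M_y)$ by Lemma~\ref{lem:flat}. For $t\ge2y$, the term $B_yE(t)$ in \eqref{eq:recent} becomes $(2C_\Psi+C_D)E(t)+C_1B'_yE(t/2)$. For $t\le t_*$, we have $E(t/2)\le QF(t/2)\le\Lambda QF(t)$. The absorption step therefore applies with $B_y=2C_\Psi+C_D+\Lambda C_1B'_y$. Nothing else used (K1).
\end{proof}

\section{Applications}\label{sec:applications}

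In this section the system satisfies Assumption~\ref{ass:H}. That assumption is verified in \cite[Section~3]{Bomisso} for oscillators, endpoint-damped strings, damped plates and gradient-memory waves, and the verifications use neither (K1) nor (K2).

\begin{corollary}[Individual trajectories]
Assume (K2) and $\xi_0\ne0$. Then
\[
 c_*H_{\xi_0}(t)\le E(t)\le C_*\Bigl(1+\frac{\Lambda m(0)E(0)}{H_{\xi_0}(0)}\Bigr)H_{\xi_0}(t),\quad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
Integration of \eqref{eq:shift} against $\|\xi_0(r)\|_Y^2\,dr$ gives $m(t)H_{\xi_0}(0)\le\Lambda m(0)H_{\xi_0}(t)$. We insert this into \eqref{eq:main}, which holds by Theorem~\ref{thm:flat}.
\end{proof}

\begin{corollary}[Polynomial kernels]
Let $p,\theta>0$ and $w(s)=(1+s)^{2\theta}$. Suppose that $m(s)$ lies between two positive multiples of $(1+s)^{-p-1}$. Then $\|T(t)\|^2_{\mathcal L(\mathscr X_w,\mathscr X)}$ lies between two positive multiples of $(1+t)^{-\alpha}$, where $\alpha=\min\{2\theta,p+1\}$.
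\end{corollary}

\begin{proof}
Hypothesis (K2) holds with $\lambda=p+1$, so \eqref{eq:law} holds by Theorem~\ref{thm:flat}. Up to constants, $\rho_w(t)$ is the supremum of $x^{p+1-2\theta}(x+t)^{-p-1}$ over $x\ge1$. This quotient is at most $(x+t)^{-\alpha}\le(1+t)^{-\alpha}$. The choices $x=1$ and $x=1+t$ give the lower bounds $(1+t)^{-p-1}$ and $2^{-p-1}(1+t)^{-2\theta}$.
\end{proof}

For pure powers with $p>1$, this is the law of \cite[Theorem~2.25]{Bomisso}. When $p\le1$ and $2\theta>p$, neither case of \cite[Corollary~2.21]{Bomisso} applies.

\section{Conclusion}\label{sec:conclusion}

For a doubling density, the feedback between motion and history does not slow the decay beyond $E(0)m(t)+H_{\xi_0}(t)$. One convolution inequality and one absorption prove this bound, and the two-sided weighted law is its operator-norm form. The law holds for every weight and in the presence of flat zones. Kernels with jumps lie outside the absolutely continuous setting and are not treated here.

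\end{document}
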